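\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{stheorem}{Theorem}
\newtheorem{scorollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\thestheorem}{S\arabic{stheorem}}
\renewcommand{\thescorollary}{S\arabic{scorollary}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\thedefinition}{S\arabic{definition}}
\newcommand{\up}{\mathbin{\uparrow\uparrow}}
\newcommand{\TOWER}{\textsf{TOWER}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Rep}{\textsc{Repeat}}

\begin{document}

\title{Rational Recursions in Time-Delay Coordinates and\\ the Number of Delays Needed for Polynomial Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time series obeys a recursion of order $m$ exactly when its delay vectors of length $m+1$ lie on the graph of a function. We study this graph for every observable of a polynomial or rational system. Our first result is that each coordinate of an orbit of a rational map satisfies one rational recursion whose denominator never vanishes, as conjectured by Clemente, Donten-Bury, Mazowiecki, and Pilipczuk. Our second result is that the worst-case number of delays for a polynomial system is a tower of exponentials whose height is linear in the dimension. Hence zeroness of polynomial recursive sequences, previously known to be decidable in Ackermannian time, lies in the class \TOWER. Observability and the termination of loops with equality guards are \TOWER-complete, and so is zeroness over $\mathbb F_2(t)$. The exact complexity of zeroness over $\mathbb Q$ remains open.
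\end{abstract}

\maketitle

\textit{Introduction.}---
Many sequences in control theory, combinatorics, and program verification are outputs of a system $x_{n+1}=F(x_n)$, where $F$ is a polynomial or rational map and the state $x_n$ is hidden. Two basic questions arise. Can the hidden variables be eliminated, leaving one recursion for the output? How many terms must be inspected to conclude that two outputs agree forever? For linear systems of dimension $k$, the Cayley--Hamilton theorem gives a recursion of order $k$ and answers both.

The nonlinear case is less understood. The sequence $n!$ is the output of a polynomial system but satisfies no single polynomial recursion~\cite{cadilhac}. Clemente, Donten-Bury, Mazowiecki, and Pilipczuk conjectured that a single \emph{rational} recursion always exists~\cite{clemente}. They proved a variant in which the initial values are independent symbols, and Teguia Tabuguia and Worrell treated holonomic sequences~\cite{teguia}. For the second question, Hilbert's basis theorem shows that finitely many terms suffice~\cite{sontag}, but the general bounds are Ackermannian~\cite{benedikt,li}. Novikov and Yakovenko obtained a tower bound for maps that preserve the dimension of subvarieties~\cite{novikov}. Deciding whether an output is identically zero is PSPACE-hard~\cite{clemente}, and to our knowledge no primitive recursive upper bound was known.

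We approach both questions through \textbf{time-delay coordinates}~\cite{takens,sauer}. Botvinick-Greenhouse, Martin, and Yang observed that a delay vector of length $m+1$ contains two overlapping delay vectors of length $m$, and so records one step of the reconstructed dynamics~\cite{bmy}. They deduced that, for almost every observable, one invariant measure in delay coordinates identifies a smooth system up to conjugacy. Their argument needs the delay map to be injective. We carry the idea to algebraic systems, where the observable is prescribed and injectivity may fail.

In this work we (1)~prove the conjecture of~\cite{clemente} over every field, and (2)~show that the required number of delays is a tower of exponentials, with upper and lower bounds whose heights agree up to a constant factor. Complete statements and proofs are in the supplemental materials (\textbf{SM}).

\smallskip
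\textit{Recursive sequences.}---
A sequence $(u_n)_{n\ge0}$ is \emph{rational recursive} if it is a coordinate of an orbit of a rational map whose denominators do not vanish along that orbit. It is \emph{polynomial recursive} if the map is polynomial. It is \emph{simple rational recursive} if there are polynomials $P,Q$ such that, for every $n\ge0$,
\begin{equation}\label{eq:simple}
u_{n+m}=\frac{P(u_n,\dots,u_{n+m-1})}{Q(u_n,\dots,u_{n+m-1})}
\end{equation}
with a nonzero denominator. The \emph{zeroness problem} asks whether a given recursive sequence vanishes identically. Equality of two sequences is the zeroness of their difference.

\smallskip
\textit{Delay-coordinate graphs.}---
For a map $F$ and an observable $y$, define
\[
\Psi_m(x)=\big(y(x),y(F(x)),\dots,y(F^{m-1}(x))\big).
\]
The following form of the observation in~\cite{bmy} needs no injectivity.

\begin{proposition}\label{prop:graph}
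The image of $\Psi_{m+1}$ is the graph of a function on the image of $\Psi_m$ if and only if any two outputs that share their first $m$ terms are equal.
\end{proposition}

The two questions above therefore concern the same object. The first asks whether, along an orbit, the graph is given by one formula. The second asks how large $m$ must be before there is a graph at all.

\smallskip
\textit{Theoretical Results.}---
Our first result settles the conjecture.

\begin{theorem}[Informal]\label{thm:main1}
Every rational recursive sequence is simple rational recursive.
\end{theorem}

The difficulty is the denominator. Elimination produces a formula that is valid at generic points, but the orbit may meet its poles infinitely often. We show that there are good times, with bounded gaps, at which a short window determines \emph{every} later term regularly. A longer window always contains a good short one, and the resulting formulas can be combined.

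Write $a\up h$ for a tower of $h$ copies of $a$, so that $a\up1=a$ and $a\up(h+1)=a^{a\up h}$.

\begin{theorem}[Informal]\label{thm:main2}
For a polynomial system of dimension $k$ and degree $D\ge2$, the delay vectors form a graph once $m\ge(3D^{2k})\up2k$. There are cubic systems of dimension $10h+5$ for which they form no graph when $m\le2\up h$.
\end{theorem}

For comparison, $2k+1$ delays suffice for typical observables under the hypotheses of the Takens theorem~\cite{takens,sauer}. The upper bound yields an identification result with no genericity assumption.

\begin{corollary}[Informal]\label{cor:main}
For $m$ as in Theorem~\ref{thm:main2}, two real polynomial systems with the same $m$-dimensional delay measure generate time series with the same law.
\end{corollary}

A system is \emph{observable} if distinct states have distinct outputs. The class \TOWER\ consists of the problems solvable in time $2\up p(n)$ for some elementary function $p$~\cite{schmitz}.

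\begin{theorem}[Informal]\label{thm:main3}
Zeroness over $\mathbb Q$ is in \TOWER. Zeroness over $\mathbb F_2(t)$ is \TOWER-complete. Over $\mathbb R$ and $\mathbb C$, so are observability and termination of the loop ``while $g(x)=0$ do $x:=F(x)$'', where $g$ is a vector of polynomials.
\end{theorem}

\smallskip
\textit{Algorithms.}---
To decide zeroness, make the system polynomial by passing to homogeneous coordinates, and compute the first $(3D^k)\up k$ terms, where $k$ and $D$ refer to the new system. To decide observability, form $\Psi_m$ with $m$ as in Theorem~\ref{thm:main2} and test its injectivity by quantifier elimination. By Theorem~\ref{thm:main3}, the second procedure has no elementary-time replacement.

\smallskip
\textit{Example.}---
Let $u_n=n!$ for even $n$ and $u_n=0$ for odd $n$. Eliminating $n$ gives $u_nu_{n+2}u_{n+6}=P_n$, where
\[
P_n=u_{n+4}\big(2u_nu_{n+4}-u_{n+2}^2+8u_nu_{n+2}\big).
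\]
This identity cannot be solved for $u_{n+6}$ at any odd time. A second identity, $u_{n+1}u_{n+6}=0$, can be solved at exactly those times. Adding the two gives
\[
u_{n+6}=\frac{P_n}{u_nu_{n+2}+u_{n+1}},
\]
whose denominator is always positive. The proof of Theorem~\ref{thm:main1} shows that enough such identities always exist.

\smallskip
\textit{Conclusion.}---
Along every orbit of a rational map, the delay vectors of a coordinate lie on the graph of one rational function. For polynomial systems, the number of delays needed can be a tower of exponentials and is never worse. Two questions remain: whether the recursion in Theorem~\ref{thm:main1} can be computed, and where zeroness over $\mathbb Q$ lies between PSPACE and \TOWER.

\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\huge Supplemental Materials}\end{center}

\section*{1\quad Introduction}

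Section 2 fixes definitions and records the known results that we use. Section 3 states the theorems in full, discusses their relation to earlier work, and proves them.

\section*{2\quad Background and Preliminaries}

\subsection*{2.1\quad Recursive Sequences and Delay Vectors}

\begin{definition}
A sequence $(u_n)$ in a field $K$ is \emph{rational recursive} if there are polynomials $p_1,\dots,p_k,q\in K[x_1,\dots,x_k]$ and points $x_n\in K^k$ such that, for all $n\ge0$, we have $q(x_n)\neq0$, $x_{n+1}=(p_1,\dots,p_k)(x_n)/q(x_n)$, and $u_n$ is the first coordinate of $x_n$. It is \emph{polynomial recursive} if one can take $q=1$.
\end{definition}

\begin{lemma}\label{lem:hom}
For every rational recursive sequence there are a polynomial map $G$ of $K^{k+1}$, an orbit $z_n=G^n(z_0)$, and coordinate functions $a,b$ such that $b(z_n)\ne0$ and $u_n=a(z_n)/b(z_n)$ for all $n$.
\end{lemma}

\begin{proof}
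Homogenize $q,p_1,\dots,p_k$ to a common degree $D$, and let $G$ have these components. With $z_0=(1,x_0)$, induction gives $z_n=\lambda_n(1,x_n)$, where $\lambda_0=1$ and $\lambda_{n+1}=\lambda_n^Dq(x_n)\ne0$. Take $b$ and $a$ to be the first two coordinates.
\end{proof}

In particular, $(u_n)$ has the same zeros as the polynomial recursive sequence $(a(z_n))$.

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
If the image of $\Psi_{m+1}$ is a graph, then $\Psi_m(x)=\Psi_m(x')$ implies $\Psi_{m+1}(x)=\Psi_{m+1}(x')$. The last $m$ entries give $\Psi_m(F(x))=\Psi_m(F(x'))$, and induction shows that the outputs are equal. The converse is immediate.
\end{proof}

For a polynomial map $F$ of $K^k$ and an algebraic set $V\subseteq K^k$, put
\[
V_n=\{x: F^i(x)\in V\text{ for }0\le i\le n\},\qquad V_\infty=\bigcap_{n\ge0}V_n .
\]
These sets are Zariski closed, and $F(V_\infty)\subseteq V_\infty$. By Hilbert's basis theorem, $V_\ell=V_\infty$ for some finite $\ell$.

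\subsection*{2.2\quad Results from Algebra}

We use the following standard facts.

\begin{itemize}
\item[(A1)] \emph{B\'ezout inequality}~\cite{heintz}. Over an algebraically closed field, the common zero set of any family of polynomials of degree at most $\Delta\ge1$ in $k$ variables has at most $\Delta^k$ irreducible components.
\item[(A2)] \emph{Generic freeness}~\cite[Theorem 14.4]{eisenbud}. If $B$ is a Noetherian domain and $A$ is a finitely generated $B$-algebra, then $A[1/f]$ is a free $B[1/f]$-module for some nonzero $f\in B$.
\item[(A3)] Every intermediate field of a finitely generated field extension is finitely generated. A field that is finitely generated over its prime field is not algebraically closed.
\item[(A4)] The existential theories of $\mathbb R$ and $\mathbb C$ are decidable in elementary time~\cite{heintz,bpr}.
\end{itemize}

\begin{lemma}\label{lem:norm}
Suppose that $K$ is not algebraically closed, and let $\mathfrak a\subseteq K[t_0,\dots,t_{M-1}]$ be an ideal. There is $Q\in\mathfrak a$ whose zeros in $K^M$ are exactly the common zeros of $\mathfrak a$ in $K^M$.
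\end{lemma}

\begin{proof}
Homogenizing a monic polynomial of degree at least two with no root in $K$ gives a binary form $\phi$ whose only zero in $K^2$ is the origin. Let $Q_1,\dots,Q_s$ generate $\mathfrak a$, and take $Q=\phi(\cdots\phi(\phi(Q_1,Q_2),Q_3)\cdots,Q_s)$.
\end{proof}

\subsection*{2.3\quad The Class \TOWER\ and Register Programs}

Set $N_0=2$ and $N_{j+1}=2^{N_j}$, so that $N_j=2\up(j+1)$. Completeness for \TOWER\ refers to elementary many-one reductions, and the class is closed under complement~\cite{schmitz}. Two-counter machines simulate Turing machines with elementary overhead~\cite{minsky}. Consequently the following problem is \TOWER-complete.

\begin{itemize}
\item[(BH)] Given a two-counter machine $\mathcal M$ and $h\ge1$ in unary, does $\mathcal M$, started with zero counters, halt after fewer than $N_h$ steps?
\end{itemize}

Each instruction of $\mathcal M$ halts, increments a counter, or tests a counter for zero and decrements it if it is positive.

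\begin{definition}
A \emph{register program} over $K$ has finitely many registers $r$ with values in $K$ and finitely many labelled instructions of three kinds:
\begin{itemize}
\item a simultaneous polynomial assignment $r:=A(r)$, followed by a jump;
\item an assertion that finitely many polynomials in $r$ vanish, followed by a jump;
\item a branch on a register $b$, which asserts $b(b-1)=0$ and then jumps to one of two labels according to $b$.
\end{itemize}
A run \emph{fails} when an assertion is false. A \emph{configuration} consists of any label together with any register values.
\end{definition}

A program defines a polynomial system as follows. Introduce one variable $e_\ell$ for each label, and represent the label $\ell$ by the unit vector $\mathbf e_\ell$. Let $A_\ell$ be the assignment at $\ell$, or the identity if there is none. Let $J_\ell(r)$ be the unit vector of the next label; for a branch, $J_\ell=b\,\mathbf e_{\ell'}+(1-b)\mathbf e_{\ell''}$. Define
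\begin{equation}\label{eq:encode}
F(e,r)=\Big(\sum_\ell e_\ell J_\ell(r),\ \sum_\ell e_\ell A_\ell(r)\Big).
\end{equation}
Let $V$ be defined by $\sum_\ell e_\ell=1$, by $e_\ell e_{\ell'}=0$ for $\ell\ne\ell'$, and by $e_\ell g(r)=0$ for every polynomial $g$ asserted at $\ell$. The points of $V$ are the configurations that do not fail immediately, and $F$ executes one instruction on them. Thus $V_\infty$ is the set of configurations with an infinite run. If all instructions have degree at most two, then $F$ and the equations of $V$ have degree at most three.

We will once allow rational assignments $A_\ell=P_\ell/Q_\ell$, with $Q_\ell=1$ for the other instructions. The second component of~\eqref{eq:encode} is then replaced by $\sum_\ell e_\ell P_\ell/\sum_\ell e_\ell Q_\ell$. Along a run that never divides by zero, this denominator never vanishes.

\section*{3\quad Main Theoretical Results}

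\subsection*{3.1\quad Statements}

\begin{stheorem}\label{thm:1}
Let $K$ be any field and $(u_n)$ a rational recursive sequence in $K$. There are $m\ge1$ and $P,Q\in K[t_0,\dots,t_{m-1}]$ such that, for all $n\ge0$,
\[
Q(u_n,\dots,u_{n+m-1})\ne0\qquad\text{and}\qquad u_{n+m}=\frac{P(u_n,\dots,u_{n+m-1})}{Q(u_n,\dots,u_{n+m-1})}.
\]
\end{stheorem}

The converse holds because the delay vector itself can serve as the state. For $k\ge1$ and $D\ge2$, put
\[
\mathcal N(k,D)=(3D^k)\up k .
\]

\begin{stheorem}\label{thm:2}
\textup{(a)} Let $K$ be any field. Suppose that the map $F:K^k\to K^k$ and the equations of $V\subseteq K^k$ are polynomials of degree at most $D$. If the first $\mathcal N(k,D)$ points of an orbit lie in $V$, then the whole orbit does. Consequently, for every polynomial observable of degree at most $D$, the image of $\Psi_{m+1}$ is a graph whenever $m\ge\mathcal N(2k,D)$.

\textup{(b)} For each $h\ge1$ there is a map of $\mathbb C^{10h+5}$, of degree at most three with rational coefficients, and an orbit along which one coordinate vanishes for more than $2\up h$ initial steps and then equals $1$. This coordinate satisfies no recursion $u_{n+m}=R(u_n,\dots,u_{n+m-1})$ with $m\le2\up h$, for any function $R$. The same holds on $\mathbb R^{20h+10}$.
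\end{stheorem}

\begin{scorollary}\label{cor:1}
Let $(F,y)$ and $(F',y')$ be polynomial systems on $\mathbb R^k$ of degree at most $D$, with invariant Borel probability measures $\mu$ and $\mu'$. Let $m=\mathcal N(2k,D)$. If $\Psi_m\#\mu=\Psi'_m\#\mu'$, then the processes $(y\circ F^n)_{n\ge0}$ and $(y'\circ F'^n)_{n\ge0}$ have the same law.
\end{scorollary}

\begin{stheorem}\label{thm:3}
\textup{(a)} Zeroness and equality of rational recursive sequences over $\mathbb Q$ are in \TOWER.

\textup{(b)} Let $K=\mathbb R$ or $K=\mathbb C$. For polynomial maps $F:K^k\to K^k$ and $g,y:K^k\to K^s$ with rational coefficients, the following problems are \TOWER-complete.
\begin{itemize}
\item \emph{Termination:} does every $x\in K^k$ satisfy $g(F^n(x))\neq0$ for some $n$?
\item \emph{Observability:} is $x\mapsto(y(F^n(x)))_{n\ge0}$ injective on $K^k$?
\end{itemize}

\textup{(c)} Zeroness of polynomial recursive sequences over $\mathbb F_2(t)$ is \TOWER-complete.
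\end{stheorem}

In part (a), the input is promised to have nonvanishing denominators along its orbit.

\subsection*{3.2\quad Discussion}

The case $K=\mathbb Q$ of Theorem~\ref{thm:1} is the conjecture of~\cite{clemente}. The step in which the field generated by the delays stabilizes is the argument used there for symbolic initial values. The additional work is to control denominators on a specific orbit. Our proof uses the Zariski closure of a tail of the orbit and does not give an algorithm for finding $P$ and $Q$. The complexity bounds do not depend on it.

The proof of Theorem~\ref{thm:2}(a) follows Novikov and Yakovenko~\cite{novikov} in counting components one dimension at a time. To remove their hypothesis on $F$, we examine the middle of a long delay window, where a state has both a past and a future in $V$. It is essential that a single map is iterated: with a choice among several maps, zeroness is not primitive recursive~\cite{benedikt}.

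The lower bounds build each counter from an exponentially shorter one, a method that goes back to Meyer and Stockmeyer~\cite{stockmeyer}. They use roots of unity over $\mathbb C$ and Carlitz polynomials~\cite{carlitz} over $\mathbb F_2(t)$. The initial values in Theorem~\ref{thm:2}(b) have very large algebraic degree, so that construction gives no lower bound for zeroness over $\mathbb Q$. Both constructions rely on easily evaluated polynomials with exponentially many roots in the ground field. The $\tau$-conjecture~\cite{shub} suggests that no analogue exists over the integers.

\subsection*{3.3\quad Proofs of the Main Results}

\subsubsection*{3.3.1\quad Proof of Theorem~\ref{thm:1}}

Replace $K$ by the subfield generated by the coefficients and initial values. By (A3), it is not algebraically closed. Take $G,z_n,a,b$ from Lemma~\ref{lem:hom}, and put $a_j=a\circ G^j$ and $b_j=b\circ G^j$. For a polynomial $\Phi\in K[t_0,t_1,\dots]$, write
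\[
\Phi[n]=\Phi(u_n,u_{n+1},\dots).
\]

\emph{Step 1: identities along the tail.}
Let $I\subseteq K[z]$ consist of the polynomials that vanish at $z_n$ for all large $n$. This is a proper radical ideal. It is finitely generated, so there is $n_0$ such that all of $I$ vanishes at $z_n$ for every $n\ge n_0$. Write $I=\mathfrak q_1\cap\dots\cap\mathfrak q_p$ as the intersection of its minimal primes. For each $i$, choose a polynomial $g_i\notin\mathfrak q_i$ that lies in all the other $\mathfrak q_l$.

No $b_j$ lies in any $\mathfrak q_i$. Otherwise $b_jg_i\in I$, and since $b_j(z_n)\neq0$ for all $n$, we would get $g_i\in I\subseteq\mathfrak q_i$. We may therefore define homomorphisms
\[
\varphi_i:K[t_0,t_1,\dots]\to L_i:=\operatorname{Frac}(K[z]/\mathfrak q_i),\qquad t_j\mapsto a_j/b_j .
\]
Their kernels $\mathfrak p_i$ are prime. If $\Phi$ lies in every $\mathfrak p_i$, then clearing denominators in $\Phi(a_0/b_0,a_1/b_1,\dots)$ gives an element of $I$. Hence $\Phi[n]=0$ for all $n\ge n_0$.

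Renumber so that $\mathfrak p_1$ is minimal among the $\mathfrak p_i$ under inclusion. For each $\mathfrak p_i\ne\mathfrak p_1$, choose an element of $\mathfrak p_i\setminus\mathfrak p_1$, and let $H$ be the product of these elements. Then $H\notin\mathfrak p_1$, and
\begin{equation}\label{eq:tail}
\Phi\in\mathfrak p_1\quad\Longrightarrow\quad (H\Phi)[n]=0\ \text{ for all }n\ge n_0 .
\end{equation}

\emph{Step 2: good times.}
Put $U_j=\varphi_1(t_j)$. By (A3), there is $d\geq1$ such that every $U_j$ lies in $K(U_0,\dots,U_{d-1})$. Increase $d$ so that $H$ involves only $t_0,\dots,t_{d-1}$. Inside $L_1$, consider
\[
B=K[U_0,\dots,U_{d-1}]\ \subseteq\ A=(K[z]/\mathfrak q_1)\big[1/(b_0\cdots b_{d-1})\big].
\]
By (A2), $A[1/f]$ is free over $B[1/f]$ for some nonzero $f\in B$. Write $f=\varphi_1(H')$ with $H'\in K[t_0,\dots,t_{d-1}]$.

Call $n\ge n_0$ \emph{good} if $g_1(z_n)\ne0$ and $(HH')[n]\ne0$. Let $g\in K[z]$ be $g_1$ times the polynomial obtained by clearing denominators in $(HH')(a_0/b_0,\dots,a_{d-1}/b_{d-1})$. Then $n\geq n_0$ is good exactly when $g(z_n)\ne0$. Moreover $g\notin\mathfrak q_1$, so $g\notin I$.

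Apply Hilbert's basis theorem to $G$ and $V=\{g=0\}$, and choose $\ell$ with $V_\ell=V_\infty$. If $g$ vanished at $\ell+1$ consecutive points of the orbit, it would vanish at all later ones and would lie in $I$. Thus any $\ell+1$ consecutive times from $n_0$ onward include a good time.

\emph{Step 3: a good window determines each later term.}
Let $n$ be good and let $j\ge d$. We claim that there are $P,Q\in K[t_0,\dots,t_{d-1}]$ such that
\begin{equation}\label{eq:local}
Q[n]\ne0,\qquad Q[n']\,u_{n'+j}=P[n']\quad\text{for all }n'\ge n_0 .
\end{equation}
The point $z_n$ is a zero of $I$, hence of some $\mathfrak q_i$. Since $g_1(z_n)\neq0$, it is a zero of $\mathfrak q_1$. Since also $H'[n]\ne0$, evaluation at $z_n$ defines a homomorphism $\operatorname{ev}:A[1/f]\to K$. It sends $U_i$ to $u_{n+i}$ for $i<d$.

Choose a basis $(\omega_\lambda)$ of $A[1/f]$ over $B[1/f]$, and expand
\[
a_j=\sum_\lambda\alpha_\lambda\omega_\lambda,\qquad b_j=\sum_\lambda\beta_\lambda\omega_\lambda .
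\]
We have $a_j=U_jb_j$, and $U_j$ is a quotient of elements of $B$. Clearing its denominator and comparing coefficients gives $\alpha_\lambda=U_j\beta_\lambda$ for every $\lambda$. Because $\operatorname{ev}(b_j)=b(z_{n+j})\ne0$, some $\lambda$ has $\operatorname{ev}(\beta_\lambda)\ne0$.

Multiply this $\alpha_\lambda$ and $\beta_\lambda$ by a common power of $f$ so that both lie in $B$. Lift them to $P_0,Q_0\in K[t_0,\dots,t_{d-1}]$. Then $Q_0t_j-P_0\in\mathfrak p_1$ and $Q_0[n]\ne0$. By~\eqref{eq:tail}, the polynomials $P=HP_0$ and $Q=HQ_0$ satisfy~\eqref{eq:local}.

\emph{Step 4: combining overlapping windows.}
Put $M=d+\ell$ and
\[
\mathfrak a=\big\{Q\in K[t_0,\dots,t_{M-1}]:\ \text{some }P\in K[t_0,\dots,t_{M-1}]\text{ has }Q[n]\,u_{n+M}=P[n]\text{ for all }n\ge n_0\big\}.
\]
This is an ideal. Given $n\ge n_0$, choose $0\le i\le\ell$ such that $n+i$ is good. Apply Step 3 at time $n+i$ with $j=M-i$, and increase the index of every variable by $i$. The result is an element of $\mathfrak a$ that does not vanish at $(u_n,\dots,u_{n+M-1})$.

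By Lemma~\ref{lem:norm}, a single $Q\in\mathfrak a$ satisfies $Q[n]\ne0$ for all $n\ge n_0$. With the corresponding $P$, this gives $u_{n+M}=P[n]/Q[n]$ for $n\ge n_0$. Finally, take $m=n_0+M$ and regard $P,Q$ as polynomials in the last $M$ of $m$ variables. The recursion then holds for every $n\ge0$.\qed

\subsubsection*{3.3.2\quad Proof of Theorem~\ref{thm:2}}

\begin{proof}[Proof of part \textup{(a)}]
We may assume that $K$ is algebraically closed and $V\ne K^k$. Define
\[
Y_n=\overline{F^n(V_{2n})}\subseteq V,
\]
where the bar denotes Zariski closure. This is the closure of the set of midpoints of orbit segments of length $2n+1$ in $V$, and the sets $Y_n$ decrease with $n$. The set $V_{2n}$ is defined by polynomials of degree at most $D^{2n+1}$. By (A1), both $V_{2n}$ and $Y_n$ have at most $D^{k(2n+1)}$ irreducible components.

Let $\delta(n)$ be the largest dimension of a component of $Y_n$ that is not contained in $V_\infty$, with $\delta(n)=-1$ if there is none. We claim that
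\begin{equation}\label{eq:drop}
\delta(n)\ge0\ \text{ and }\ n'=n+D^{k(2n+1)}\quad\Longrightarrow\quad\delta(n')<\delta(n).
\end{equation}
Suppose instead that $Y_{n'}$ has a component $Z\not\subseteq V_\infty$ with $\dim Z\ge\delta(n)$. Then $Z=\overline{F^{n'}(C)}$ for some component $C$ of $V_{2n'}$. Put $C_i=\overline{F^i(C)}$. Each $C_i$ is irreducible, and $C_{i+1}=\overline{F(C_i)}$.

For $n\le i\le n'$ we have three facts.
\begin{itemize}
\item $C_i\subseteq Y_n$, because $F^{i-n}(C)\subseteq V_{2n}$.
\item $\dim C_i\ge\dim Z\ge\delta(n)$, because taking images cannot increase dimension.
\item $C_i\not\subseteq V_\infty$, because $V_\infty$ is closed and forward invariant while $Z\not\subseteq V_\infty$.
\end{itemize}
A component of $Y_n$ containing $C_i$ is therefore not contained in $V_\infty$. It has dimension at most $\delta(n)$, so it equals $C_i$.

There are more indices $i\in[n,n']$ than components of $Y_n$, so $C_i=C_j$ for some $n\le i<j\le n'$. The set $C_i\cup\dots\cup C_{j-1}$ is then forward invariant and contained in $V$. Hence it lies in $V_\infty$, contrary to the third fact. This proves~\eqref{eq:drop}.

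Set $\nu_0=0$ and $\nu_{j+1}=\nu_j+D^{k(2\nu_j+1)}$. Since $\delta(0)\le k-1$ and $\delta$ is nonincreasing, we get $\delta(\nu_k)=-1$. Thus $x\in V_{2\nu_k}$ implies $F^{\nu_k}(x)\in V_\infty$, and so $x\in V_\infty$.

The numbers $m_j=2\nu_j+1$ satisfy $m_0=1$ and
\[
m_{j+1}=m_j+2D^{km_j}\le(3D^k)^{m_j}.
\]
Therefore $m_k\le\mathcal N(k,D)$, which proves the first assertion. For the second, apply the first to $F\times F$ and $V=\{(x,x'):y(x)=y(x')\}$, and use Proposition~\ref{prop:graph}.
\end{proof}

For part (b), we build register programs $\Test_j(a)$ over $\mathbb C$ that decide whether an $N_j$-th root of unity $a$ equals $1$. They use registers $\zeta_0,\zeta_1,\dots$ that are never modified.

The program $\Test_0(a)$ asserts $\zeta_0=-1$ and $a^2=1$, and then sets $b_0:=(1+a)/2$. For $j\ge1$, the program $\Test_j(a)$ has five further registers $b_j,c_j,z_j,v_j,w_j$ and reads as follows.

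\begin{enumerate}
\item $(b_j,c_j,z_j,w_j):=(1,1,a,\zeta_j)$.
\item $(b_j,c_j,z_j,v_j,w_j):=\big(b_j(1+z_j)/2,\ c_j\zeta_{j-1},\ z_j^2,\ w_j,\ w_j^2\big)$.
\item $\Test_{j-1}(c_j)$.
\item If $b_{j-1}=0$, go to line 2. If $b_{j-1}=1$, continue.
\item Assert $z_j=1$ and $v_j=-1$.
\end{enumerate}

Line 3 stands for an inline copy of $\Test_{j-1}$. The argument $a$ is a constant or a register that $\Test_j$ does not modify.

\begin{lemma}\label{lem:test}
\textup{(i)} Started at its first instruction, $\Test_j(a)$ exits if $a^{N_j}=1$ and $\zeta_i$ has multiplicative order $N_i$ for every $i\le j$. Otherwise it fails. On exit, $b_j=1$ if $a=1$, and $b_j=0$ if $a\ne1$.

\textup{(ii)} Started at any configuration, $\Test_j(a)$ exits or fails after finitely many steps.
\end{lemma}

\begin{proof}
Both claims are clear for $j=0$. Assume them for $j-1$, and put $N=N_{j-1}$.

(i) If some $\zeta_i$ with $i<j$ has the wrong order, the first execution of line 3 fails. Otherwise $c_j=\zeta_{j-1}^i$ in pass $i$, so the loop makes exactly $N$ passes. At line 5 we then have
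\[
z_j=a^{N_j},\qquad v_j=\zeta_j^{N_j/2},\qquad b_j=\prod_{i=0}^{N-1}\frac{1+a^{2^i}}2=\frac1{N_j}\sum_{s=0}^{N_j-1}a^s .
\]
Since $N_j$ is a power of two, $v_j=-1$ means that $\zeta_j$ has order $N_j$. When $a^{N_j}=1$, the last sum gives the stated value of $b_j$.

(ii) By induction, every execution of line 3 ends, even one that starts in the middle. An infinite run would therefore make infinitely many complete passes through lines 2--4. By (i), the first complete pass certifies that $\zeta_{j-1}$ has order $N$ and that $c_j^N=1$. Each further pass multiplies $c_j$ by $\zeta_{j-1}$. So $c_j=1$ within $N$ passes, and the loop ends.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Follow $\Test_h(1)$ by a final instruction that jumps to itself. This program has $6h+2$ registers and $4h+3$ labels, and its instructions have degree at most two. So~\eqref{eq:encode} gives a map of degree at most three on $\mathbb C^{10h+5}$.

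Start at the first instruction with each $\zeta_j$ of order $N_j$, and let $u_n$ be the coordinate of the final label. By Lemma~\ref{lem:test}, the run reaches that label at a finite time $T>N_{h-1}=2\up h$. Thus $u_n=0$ for $n<T$ and $u_T=1$. For $m<T$, the zero window of length $m$ is followed once by $0$ and once by $1$, so no recursion of order $m$ exists. Separating real and imaginary parts gives the real version.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Let $\Gamma\subseteq\mathbb R^m\times\mathbb R^{\mathbb N}$ consist of the pairs (first $m$ terms, entire output) produced by either system. Apply Theorem~\ref{thm:2}(a) to $F\times F$, $F\times F'$, and $F'\times F'$, with $V$ defined by equality of the two observables. This shows that $\Gamma$ is the graph of a function $R$. Since $\Gamma$ is $\sigma$-compact, the preimage under $R$ of every closed set is $\sigma$-compact, so $R$ is Borel. The laws of the two processes are $R\#(\Psi_m\#\mu)$ and $R\#(\Psi'_m\#\mu')$, which are equal.
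\end{proof}

\subsubsection*{3.3.3\quad Proof of Theorem~\ref{thm:3}}

\emph{Upper bounds.}
Equality reduces to zeroness by running two systems together. Lemma~\ref{lem:hom} reduces zeroness to the polynomial case. By Theorem~\ref{thm:2}(a), it then suffices to compute $\mathcal N(k,D)$ terms.

The same theorem turns nontermination into the existence of a common zero of the polynomials $g\circ F^n$ with $n<\mathcal N(k,D)$. It turns unobservability into the existence of $x\ne x'$ with $\Psi_m(x)=\Psi_m(x')$, where $m=\mathcal N(2k,D)$. Both are decided by (A4).

Each of these computations takes time elementary in $\mathcal N(2k,D)$ and the input length $n$. Since $\mathcal N(2k,D)\le2\up p(n)$ for an elementary $p$, all the problems lie in \TOWER. This proves (a) and the upper bounds in (b) and (c).

\smallskip
\emph{Hardness of termination.}
Let $(\mathcal M,h)$ be an instance of (BH), and put $\zeta=\zeta_h$ and $N=N_h$. Introduce registers $r_1,r_2,\tau$ and a register $\eta$ that is never modified. A counter value $s$ is represented by $r_i=\zeta^s$. The program is as follows.

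\begin{itemize}
\item At \textsc{Start}, assert $\eta\zeta=1$, set $(r_1,r_2,\tau):=(1,1,1)$, and go to the first instruction of $\mathcal M$.
\item Precede each nonhalting instruction of $\mathcal M$ by a \emph{tick}: set $\tau:=\tau\zeta$, run $\Test_h(\tau)$, and go to \textsc{Start} if $b_h=1$.
\item Implement increments by $r_i:=r_i\zeta$, decrements by $r_i:=r_i\eta$, and zero tests by $\Test_h(r_i)$.
\item At a halting instruction, assert $1=0$.
\end{itemize}

Every infinite run, from any configuration, reaches \textsc{Start}. Indeed, a run that avoids \textsc{Start} makes infinitely many complete ticks, by Lemma~\ref{lem:test}(ii). The first of them certifies that $\zeta$ has order $N$ and that $\tau^N=1$. Then $\tau=1$ within $N$ ticks, which sends the run to \textsc{Start}.

From \textsc{Start}, the run fails if any of $\zeta_0,\dots,\zeta_h,\eta$ has a wrong value. Otherwise it simulates up to $N-1$ steps of $\mathcal M$. The counters stay below $N$, so the zero tests are correct. If $\mathcal M$ halts within these steps, the run fails. If not, the run returns to \textsc{Start} and repeats forever.

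Hence $V_\infty$ is empty exactly when $\mathcal M$ halts after fewer than $N_h$ steps. Take $F$ from~\eqref{eq:encode} and let $g$ list the equations of $V$. This proves hardness over $\mathbb C$. Separating real and imaginary parts proves it over $\mathbb R$.

\smallskip
\emph{Hardness of observability.}
Given $(F,g)$, consider the map $(x,w)\mapsto(F(x),w)$ on $K^{k+1}$ with observable $y(x,w)=(x,\,w\,g(x))$. Two distinct states have the same output exactly when they have the same $x$ and $g(F^n(x))=0$ for all $n$. The new system is therefore observable exactly when the loop terminates. This completes (b).

\smallskip
For (c), we use the normalized Carlitz polynomials over $\mathbb F_2(t)$. Put $[i]=t^{2^i}-t$, and define
\[
B_0(x)=x,\qquad B_{i+1}(x)=\frac{B_i(x)^2-B_i(x)}{[i+1]} .
\]
Each $B_i$ is additive. The next lemma is classical~\cite{carlitz}, and we include its short proof.

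\begin{lemma}\label{lem:carlitz}
If $c\in\mathbb F_2[t]$ has degree at most $i$, then $B_i(c)$ is the coefficient of $t^i$ in $c$.
\end{lemma}

\begin{proof}
We first show that $B_i(tx)=tB_i(x)+B_{i-1}(x)^2$ for $i\ge1$. The case $i=1$ is a direct computation. If the identity holds for $i$, then, omitting the argument $x$,
\[
[i+1]B_{i+1}(tx)=t^2B_i^2-tB_i+([i]B_i)^2=t^{2^{i+1}}B_i^2-tB_i=[i+1]\big(tB_{i+1}+B_i^2\big).
\]
Now prove the lemma by induction on $i$, the case $i=0$ being clear. If $\deg c<i$, then $B_{i-1}(c)\in\{0,1\}$, so $B_i(c)=0$. The identity then gives $B_i(t^i)=tB_i(t^{i-1})+B_{i-1}(t^{i-1})^2=1$. Additivity finishes the proof.
\end{proof}

\emph{Hardness of zeroness over $\mathbb F_2(t)$.}
We construct by induction a program $\Rep_j[S]$ that contains one copy of a given program $S$ and runs it exactly $N_j$ times. Every copy of $\Rep_j$ has its own work registers, which it initializes on entry. For $j=0$, one Boolean register suffices.

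Suppose that $\Rep_j$ is available, and put $d=N_j$. Store $d$ bits as the coefficients of a polynomial $c$ of degree less than $d$. Consider
\[
(x,s,p):=(tc,t^2,1);\qquad \Rep_j\Big[(x,s,p):=\Big(\frac{x^2-x}{s-t},\ s^2,\ pt\Big)\Big].
\]
The divisors are $[1],\dots,[d]$, all of which are nonzero. At the end, $p=t^d$ and $x=B_d(tc)$. By Lemma~\ref{lem:carlitz}, $x$ is the coefficient of $t^{d-1}$ in $c$.

For any bit $x'$, the assignment $c:=tc-xp+x'$ removes this top bit, shifts the others, and appends $x'$. Repeating the whole operation $d$ times, with a second copy of $\Rep_j$, reads every bit and replaces it in its original position.

Treat the coefficient of $t^{d-1}$ as the least significant binary digit. With a Boolean register $\kappa$, initially $1$, one such pass performs any of the following operations.
\begin{itemize}
\item \emph{Increment:} take $x'=x+\kappa$, then set $\kappa:=\kappa x$. A final value $\kappa=1$ signals overflow.
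\item \emph{Decrement:} take $x'=x+\kappa$, then set $\kappa:=\kappa(1+x)$.
\item \emph{Zero test:} take $x'=x$, then set $\kappa:=\kappa(1+x)$. A final value $\kappa=1$ means $c=0$.
\end{itemize}
We thus have counters modulo $2^d=N_{j+1}$. Define $\Rep_{j+1}[S]$ to set a fresh counter to zero and then alternate $S$ with an increment until overflow occurs. This uses two copies of $\Rep_j$ and boundedly many other instructions. Apart from $S$, the program $\Rep_j[S]$ therefore has size $O(2^j)$.

Given $(\mathcal M,h)$, simulate $\mathcal M$ with two counters modulo $N_h$ and a third that serves as a clock. Increment the clock before each nonhalting instruction, and enter an idle loop on overflow. At a halting instruction, go to a final label that jumps to itself.

Start with all registers zero. The run never divides by zero, and it branches only on values in $\{0,1\}$. By Section 2.3, the coordinate of the final label is a rational recursive sequence. It vanishes identically exactly when $\mathcal M$ does not halt after fewer than $N_h$ steps. Lemma~\ref{lem:hom} gives a polynomial recursive sequence with the same zeros. The construction takes elementary time, which proves (c).\qed

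\end{document}
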